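\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\MLR}{MLR}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Var}{Var}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Tail Asymptotics for Boundary Roughness]
{Sharp Tail Asymptotics for Boundary Roughness\\
of Droplets in Bernoulli Percolation}
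\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Condition supercritical Bernoulli percolation on the square lattice so
that the outermost open dual circuit around the origin encloses area at
least $l^2$. Let $\MLR$ be the greatest distance from a point of this
circuit to the boundary of its convex hull. We find the logarithm of the
probability that $\MLR\le h$, up to a factor $1+o(1)$, for every
$h=h(l)\to\infty$ for which this probability decays faster than all powers
of $l$. The answer is an integral, around the Wulff shape, of a rate
function for Brownian motion with parabolic drift. For $h=o(l^{1/3})$,
which includes the threshold in the lower bound of Uzun and Alexander, it
reduces to $-2\pi^3l/(\cW_1h^2)$, where $\cW_1$ is the Wulff constant. We
obtain the upper tail to the same precision, and show that exponential
rates also exist for fixed $h\ge3$ and for $h$ proportional to $l$.
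\end{abstract}
\maketitle

\section{Introduction}

Take bond percolation on $\mathbb{Z}^2$ at density $p>1/2$, and let $P_l$
be its law given that the outermost open dual circuit $\Gamma_0$ around the
origin encloses area at least $l^2$. The enclosed region, the droplet, is a
basic model of one phase immersed in another. On scale $l$ it has the Wulff
shape \cite{ACC}, as does the droplet of the low-temperature Ising model
\cite{DKS}. On smaller scales the Gaussian fluctuations of its boundary
compete with the curvature of that shape. One measure of the outcome is the
maximum local roughness $\MLR(\Gamma_0)$, the largest depth reached by
$\Gamma_0$ inside its own convex hull.

Alexander \cite{Al} bounded an averaged form of the roughness by a multiple
of $l^{1/3}(\log l)^{2/3}$. Uzun and Alexander \cite{UA} proved the first
lower bound: for small $x>0$,
\begin{equation}\label{E:UA}
P_l\big(\MLR(\Gamma_0)\le x\,l^{1/3}(\log l)^{-2/3}\big)\to0 .
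\end{equation}
Their proof bounds this probability by $\exp(-c\,l^{1/3}(\log l)^{4/3})$.
Hammond (\cite{H1}, \cite{H2}, \cite{H3}) showed, for random cluster models
as well, that the typical order of $\MLR(\Gamma_0)$ is
$l^{1/3}(\log l)^{2/3}$. He proved that for each $\eps>0$ there is an $x>0$
with
\begin{equation}\label{E:Hlow}
P_l\big(\MLR(\Gamma_0)<x\,l^{1/3}(\log l)^{2/3}\big)
\le\exp(-l^{1/13-\eps}),
\end{equation}
and that for large $x$, up to about $l^{5/36}$,
\begin{equation}\label{E:Hup}
P_l\big(\MLR(\Gamma_0)\ge x\,l^{1/3}(\log l)^{2/3}\big)
\le\exp(-cx^{6/5}\log l).
\end{equation}
The question of improving the rate in \eqref{E:Hlow} is raised in
\cite{H2}. D'Alimonte and Panis \cite{DP} found the orders of both the
typical and the maximal roughness in an oriented random walk model.

We determine the true rates, with their constants, at all scales. Our main
result, Theorem \ref{T:lower}, is a single asymptotic formula for
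$-\log P_l(\MLR(\Gamma_0)\le h)$. It holds from $h$ tending to infinity
arbitrarily slowly up to the point where the probability becomes polynomial
in $l$. For $h\ll l^{1/3}$ it is the cost of confining a diffusion to a
strip along the whole boundary. For $h\gg l^{1/3}$ it is the expected
number of rare deep pockets. For $h$ of order $l^{1/3}$ it interpolates
between the two through a function that does not depend on $p$. In
particular it gives the exact exponential rate in \eqref{E:UA} for every
$x$, and it replaces $1/13$ in \eqref{E:Hlow} by the optimal $1/3$. Theorem
\ref{T:upper} replaces $cx^{6/5}$ in \eqref{E:Hup} by an explicit and
asymptotically exact multiple of $x^{3/2}$, for all depths $o(l)$. Our
estimates lose powers of $l$, so they do not give asymptotics for
probabilities that are only polynomially small. For this reason we obtain a
lower bound with an explicit constant for the typical roughness, but we do
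not prove the concentration conjectured in \cite{H1}.

The main input is the renewal structure of long dual connections, due to
Campanino and Ioffe \cite{CI} and Campanino, Ioffe and Velenik \cite{CIV}.
We represent an arc of the droplet by a random walk whose exponential tilt
turns slowly. Such tilts were used for area-constrained walks by Dobrushin
and Hryniv \cite{DH}; see also Hryniv and Ioffe \cite{HI} on self-avoiding
polygons of large area. Cutting the circuit at extreme points of its hull
comes from \cite{Al}. The exchange of pieces in Section \ref{S:dent} is a
variant of an idea of \cite{UA}.

\section{Notation, Preliminaries, Statement of Results}

Fix $1/2<p<1$. All sites, bonds and clusters are those of the dual lattice
$\mathbb{Z}^2+(\frac12,\frac12)$, whose bonds are open independently with
probability $1-p$. A \emph{path} has distinct bonds and may touch but not
cross itself, and a \emph{circuit} is a closed path. The outermost open
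circuit $\Gamma_0$ around the origin is traced counterclockwise. We write
$|\cdot|$ for Euclidean norm and for area, $\Int$ for the enclosed region
and $\Co$ for convex hull, and we set
\[
\MLR(\gamma)=\sup_{x\in\gamma}\dist(x,\partial\Co(\gamma)),\qquad
P_l=P\big(\cdot\,\big|\,|\Int\Gamma_0|\ge l^2\big).
\]

For $x\in\mathbb{Z}^2$ let $P(0\leftrightarrow x)$ be the probability that
two given sites differing by $x$ are connected. Its exponential rate of
decay is a norm $\tau$, we have $P(0\leftrightarrow x)\le e^{-\tau(x)}$,
and the diameter of a cluster has an exponential tail; see \cite{ACC},
\cite{Gr}. We use the Harris--FKG and BK inequalities, for which we also
refer to \cite{Gr}. The Wulff shape is
\[
W=\{t\in\mathbb{R}^2:\ t\cdot x\le\tau(x)\text{ for all }x\}.
\]
It has the symmetries of the lattice, and its boundary is analytic with
positive curvature (\cite{CI}; \cite{CIV}, Theorem B).

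Put $e_\theta=(\cos\theta,\sin\theta)$, $n_\theta=(\sin\theta,-\cos\theta)$
and $x\wedge y=x_1y_2-x_2y_1$. Let $t(\theta)$ be the point of $\partial W$
with outward normal $e_\theta$, let $\rho(\theta)$ be the radius of
curvature there, and let $\rho_*=\min\rho$. Let $z(\theta)\in\partial W$ be
the rotation of $t(\theta)$ by $-\pi/2$. Then
\[
t'(\theta)=-\rho(\theta)n_\theta,\qquad z'(\theta)=\rho(\theta)e_\theta,
\qquad z(\theta)\wedge x=t(\theta)\cdot x .
\]

For a curve $\gamma$ let $\cW(\gamma)$ be its length in the norm $\tau$,
and let $A(\gamma)=\frac12\int_\gamma x\wedge dx$, which is the signed area
if $\gamma$ is closed. The Wulff inequality says that
$\cW(\gamma)^2\ge4|W|A(\gamma)$ for Jordan curves. We also need Bonnesen's
refinement \cite{Fl}: for a convex body $K$,
\begin{equation}\label{E:Bon}
|W|r^2-\cW(\partial K)\,r+|K|\le0
\end{equation}
when $rW$ is the largest multiple of $W$ having a translate inside $K$, or
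the smallest having a translate containing $K$. We set
\[
\cW_1=2|W|^{1/2},\qquad R=2l/\cW_1,
\]
so that $|RW|=l^2$ and $\cW(R\,\partial W)=2|W|R=\cW_1l$.

For a continuous function $f$ on a compact interval, let $\gap(f)$ be the
maximum of the difference between the least concave majorant of $f$ and $f$
itself. Let $B$ be standard Brownian motion. For $\beta\ge0$ put
$X_\beta(s)=B(s)-\beta s^2/2$ and
\[
q_\beta(T)=P\big(\gap(X_\beta|_{[0,T]})\le1\big),\qquad
\lambda(\beta)=-\lim_{T\to\infty}\frac1T\log q_\beta(T).
\]
We show in Section \ref{S:BM} that $\lambda$ is positive, continuous,
convex and decreasing, with
\[
\lambda(0)=\frac{\pi^2}2,\qquad
\log\lambda(\beta)=-\kappa\sqrt\beta+O(\log\beta)\ \text{ as }
\beta\to\infty,\qquad\kappa=\frac{8\sqrt6}9 .
\]
The two rates are
\[
\Phi=\frac R{h^2}\int_0^{2\pi}\lambda\Big(\frac{\rho(\theta)h^3}R\Big)
\,d\theta,\qquad\Psi=\kappa\Big(\frac{\rho_*h^3}R\Big)^{1/2}.
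\]

\begin{Theorem}\label{T:lower}
Let $1/2<p<1$, and let $h=h(l)\to\infty$ with $\Phi/\log l\to\infty$. Then
\[
P_l\big(\MLR(\Gamma_0)\le h\big)=\exp\big(-(1+o(1))\Phi\big).
\]
\end{Theorem}

\begin{Theorem}\label{T:upper}
Let $1/2<p<1$, and let $h=o(l)$ with $\Psi/\log l\to\infty$. Then
\[
P_l\big(\MLR(\Gamma_0)\ge h\big)=\exp\big(-(1+o(1))\Psi\big).
\]
\end{Theorem}

By monotonicity in $h$, the theorems also show that if $\Phi$ or $\Psi$ is
$O(\log l)$, then the corresponding probability is at least $l^{-O(1)}$.
Their hypotheses therefore exclude no superpolynomially small tail with
$1\ll h\ll l$. The properties of $\lambda$ give the following special cases
of Theorem \ref{T:lower}.

\begin{Corollary}
Write $U=-\log P_l(\MLR(\Gamma_0)\le h)$.
\begin{enumerate}
\item[(i)] If $h\to\infty$ and $h=o(l^{1/3})$, then
$U\sim2\pi^3l/(\cW_1h^2)$. At the threshold in \eqref{E:UA}, for every
$x>0$, this is $2\pi^3\cW_1^{-1}x^{-2}\,l^{1/3}(\log l)^{4/3}$.
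\item[(ii)] If $h\sim xR^{1/3}$ with $x>0$, then
$U\sim R^{1/3}x^{-2}\int_0^{2\pi}\lambda(\rho(\theta)x^3)\,d\theta$.
\item[(iii)] Let $h_*=\big(3R(\log R)^2/(128\rho_*)\big)^{1/3}$. If
$h\sim xh_*$ with $0<x<1$, then $U=l^{(1-x^{3/2})/3+o(1)}$.
\end{enumerate}
\end{Corollary}

At the two ends of the range the decay is exponential in $l$.

\begin{Theorem}\label{T:ends}
{\rm(i)} For each fixed $h\ge3$ the limit
$I(h)=-\lim l^{-1}\log P_l(\MLR(\Gamma_0)\le h)$ exists in $(0,\infty)$,
and $h^2I(h)\to2\pi^3/\cW_1$ as $h\to\infty$.

{\rm(ii)} If $h/l\to x\in(0,\infty)$, then
$-l^{-1}\log P_l(\MLR(\Gamma_0)\ge h)\to V(x)-\cW_1$, where $V(x)$ is the
infimum of $\cW(\gamma)$ over Jordan polygons with $|\Int\gamma|\ge1$ and
$\MLR(\gamma)\ge x$.
\end{Theorem}

In the proofs $\eps=\pi/M$ is small and fixed, with $M$ an integer, and
$I_j=[j\eps,(j+1)\eps]$. We let $l\to\infty$ first and $\eps\to0$ last.
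Constants $c,C$ do not depend on $\eps$ or on a second small parameter
$\eta$, whereas those implicit in $O(\cdot)$ may. In an estimate, $\pm x$
denotes a quantity of absolute value at most $x$.

\section{Renewal Structure and the Tilted Walk}

A \emph{piece} is a finite connected subgraph $\gamma$ of the lattice, up
to translation, with a marked first and last site; $D(\gamma)$ is the
vector from the first to the last. A \emph{chain} is a string of pieces
joined end to end, and the marked sites are its \emph{junctions}. We quote
the Bernoulli case of (\cite{CIV}, Section 1.2), which builds on \cite{CI}.
For each $t_0\in\partial W$ there are a closed convex cone $\cY$ on which
$t_0\cdot x\ge c|x|$, a number $\nu>0$, and families of initial, interior
and final pieces with weights $w(\gamma)>0$, such that the following hold.
\begin{enumerate}
\item[(R1)] An interior or final piece lies in $x+\cY$, where $x$ is its
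first site. An initial or interior piece lies in $y-\cY$, where $y$ is its
last site. Interior pieces have $D\ne0$.
\item[(R2)] A chain made of an initial piece, some interior pieces and a
final piece is the cluster of its first site with probability
$\prod w(\gamma_k)$. Different strings give different marked clusters. The
probability that $0\leftrightarrow x$ but the cluster is not such a chain
from $0$ to $x$ is at most $Ce^{-t_0\cdot x-\nu|x|}$.
\item[(R3)] $\sum w(\gamma)e^{t_0\cdot D(\gamma)+\nu|D(\gamma)|}<\infty$,
the sum being over all three families.
\end{enumerate}

After decreasing $\nu$ we may replace $|D(\gamma)|$ by $\diam\gamma$ in
(R3). Indeed, attaching fixed pieces and using (R2) shows that the pieces
of diameter at least $d$ have total weight at most $Ce^{-cd}$, and this
disposes of those whose diameter exceeds a large multiple of $|D|$. By
compactness there are finitely many points $t_0$ such that, on any
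sufficiently short interval of angles, one of them satisfies
$|t(\theta)-t_0|\le\nu/4$ and $t(\theta)\cdot x\ge c|x|$ on $\cY$. We
always use such a $t_0$.

The series $\sum_xP(0\leftrightarrow x)e^{t\cdot x}$ converges for $t$
interior to $W$ and diverges for $t\notin W$. For $|t-t_0|\le\nu/2$, (R2)
and (R3) show that it converges exactly when the sum of $we^{t\cdot D}$
over interior pieces is less than $1$. By continuity,
\[
\mathbb{P}_\theta(\gamma)=w(\gamma)e^{t(\theta)\cdot D(\gamma)}
\]
is a probability on interior pieces. Under it $\diam\gamma$ has a uniform
exponential tail. Differentiating its total mass twice in $\theta$ gives
\begin{equation}\label{E:moments}
\mathbb{E}_\theta D=\mu(\theta)e_\theta,\qquad
\Var_\theta(n_\theta\cdot D)=\mu(\theta)/\rho(\theta),
\end{equation}
where $\mu$ is smooth and $c\le\mu\le C$.

\begin{Definition}
Let $r\sim R$, let $\theta_0$ be an angle, and let $N\le C\eps r$. Put
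$\theta_{k+1}=\theta_k+\mu(\theta_k)/(r\rho(\theta_k))$ and
$m_k=rz(\theta_k)$. The \emph{tilted walk}, with law $Q$, is the chain
$\gamma_1,\dots,\gamma_N$ started at $S_0=m_0$ whose pieces are
independent, $\gamma_k$ having law $\mathbb{P}_{\theta_{k-1}}$. We write
$\xi_k=D(\gamma_k)$, $S_k=S_{k-1}+\xi_k$ and $Y_k=S_k-m_k$. In the
\emph{capped} walk, $\gamma_1$ and $\gamma_N$ are instead initial and final
pieces, with the same tilted weights normalized to have mass one.
\end{Definition}

For interior pieces $|E(Y_k-Y_{k-1})|\le C/r$. The maximal form of
Bernstein's inequality therefore gives
\begin{equation}\label{E:Bern}
Q\Big(\max_{k\le n}|Y_{a+k}-Y_a|\ge u\Big)\le Ce^{-c\min(u^2/n,\,u)}.
\end{equation}
The weight of a chain is
\begin{equation}\label{E:RN}
\prod w(\gamma_k)=Q(\gamma_1,\dots,\gamma_N)\,e^{-H},\qquad
H=\sum t(\theta_{k-1})\cdot\xi_k=\frac1r\sum m_{k-1}\wedge\xi_k,
\end{equation}
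up to a bounded factor in the capped case. Regard $S$, $m$ and $Y$ as
polygonal curves. Expanding $A(S-m)$ and integrating by parts, we get
\begin{equation}\label{E:area}
rH=A(S)+A(m)-A(Y)+\tfrac12(m_N\wedge S_N-m_0\wedge S_0)\pm C\sum|\xi_k| .
\end{equation}
The errors in our uses of this identity will be controlled by
\[
\Xi=\frac1r\Big(\max_k|Y_k|^2+|A(Y)|+\sum_kd_k^2\Big),\qquad
d_k=\min(\diam\gamma_k,\eps r).
\]
Let $\Omega$ be the event $\sum|\xi_k|\le C_1\eps r$, with $C_1$ a large
constant, so that $Q(\Omega^c)\le e^{-c\eps r}$.

\begin{Lemma}\label{L:Xi}
For both walks, $E[e^{c\,\Xi/\eps};\Omega]\le C$.
\end{Lemma}

\begin{proof}
Put $n=\eps r$. Since $d_k^2/n\le d_k$, we have $Ee^{cd_k^2/n}\le1+C/n$,
and so $E\exp(c\sum d_k^2/n)\le C$. Next let $\sqrt n\le u\le Cn$. The sums
of the variables
\[
u^{-1}1_{\{|Y_{k-1}|\le u\}}\,Y_{k-1}\wedge(\xi_k-E\xi_k)
\]
form a martingale whose increments have a bounded conditional exponential
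moment. Its final value exceeds $u$ in absolute value with probability at
most $2e^{-cu^2/n}$. When $\max|Y_k|\le u$, this final value is
$2A(Y)/u\pm C$. With \eqref{E:Bern} we obtain
\[
Q\big(\Omega,\ \max|Y_k|^2+|A(Y)|\ge Cu^2\big)\le Ce^{-cu^2/n}.
\]
For $u>Cn$ the event on the left is empty. Integrate, and apply the
Cauchy--Schwarz inequality.
\end{proof}

For Theorem \ref{T:lower} we compare stretches of order $h^2$ pieces with
$X_\beta$. We will do so under the assumptions
\begin{equation}\label{E:stand}
h\to\infty,\qquad\beta_0:=h^3/R=O((\log h)^2),\qquad r/R=1+O(h^{-1/4}).
\end{equation}
Call a probability \emph{negligible} if it is $O(h^{-k})$ for every $k$. A
\emph{block} is a run of at least $h^2$ consecutive interior pieces. Fix a
set of its junctions which includes both ends and has index spacings
between $h^{1/4}$ and $3h^{1/4}$. The \emph{profile} of the block in
direction $\varphi$ is the polygon through these junctions, read in the
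coordinates $(e_\varphi,n_\varphi)$ centered at its first point.

\begin{Lemma}\label{L:couple}
Assume \eqref{E:stand}. Consider a block of $n=O(h^2)$ pieces starting at
$S_a$. Write $\theta=\theta_a$, $\mu=\mu(\theta)$, $\rho=\rho(\theta)$ and
\[
T=\frac{n\mu}{\rho h^2},\qquad\beta=\frac{\rho h^3}r,
\]
and suppose that $\psi=\theta-\varphi$ satisfies $|\psi|\le1/10$. The block
can be coupled with $B$ so that the following hold, except with negligible
probability. The profile is the graph of a function $f$ on $[0,L]$, where
$L\sim T\rho h^2\cos\psi$; the block lies within $Ch^{1/4}$ of this graph;
and
\[
f(Ls/T)=-(Ls/T)\tan\psi+hX_\beta(s)\sec\psi+O(h^{2/3}),\qquad0\le s\le T .
\]
\end{Lemma}

\begin{proof}
By Bernstein's inequality, except with negligible probability, each side of
the profile advances in direction $e_\varphi$, and the diameters of its
pieces sum to at most $Ch^{1/4}$. Likewise the abscissa of $S_{a+k}$ is
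$k\mu\cos\psi+O(h\log^2h)$ for all $k\le n$; note that
$n^2/r=O(h\log^2h)$. Put $s=k\mu/(\rho h^2)$. By \eqref{E:moments}, the sum
$n_\theta\cdot(S_{a+k}-S_a)$ has mean $-h\beta s^2/2+O(\log^4h)$ and
variance $h^2s+O(h\log^2h)$.

Sakhanenko's theorem (\cite{Sa}; see also \cite{Sh}) says that for $j>2$,
independent centered variables $U_i$ can be coupled with independent
centered Gaussians $G_i$ of the same variances so that
\[
E\max_k\Big|\sum_{i\le k}(U_i-G_i)\Big|^j\le C_j\sum_iE|U_i|^j .
\]
Here this makes an error above $h^{1/2}$ have probability $O(h^{2-j/2})$,
and we may let $j\to\infty$ slowly. By the modulus of continuity of $B$,
the errors of order $h^{-1}\log^2h$ in the time parameter contribute
$O(h^{2/3})$, except with negligible probability. Finally, a point $x$ with
coordinates $(x_1,x_2)$ has $n_\theta\cdot x=x_1\sin\psi+x_2\cos\psi$.
\end{proof}

\section{Brownian Motion Below Its Concave Majorant}\label{S:BM}

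Note that $\gap(f)$ is the largest height of a chord of $f$ above $f$. So
$\gap$ is a convex functional, and adding a concave function to $f$ does
not increase it. Also $\gap(f)\le2b$ if and only if $f$ is uniformly within
$b$ of a concave function. The following lemma produces such concave
functions in a form that can be concatenated.

\begin{Lemma}\label{L:guide}
Let $f$ be continuous on $[0,L]$, and let $0<u\le L$, $b>0$ and
$\sigma_1\le\sigma_0$. Suppose that
\begin{enumerate}
\item[(i)] $f$ has gap at most $2b$ on every interval of length $u$;
\item[(ii)] $f$ has gap at most $b$ on $[0,u]$ and on $[L-u,L]$;
\item[(iii)] on every interval of length at least $u$, $f$ somewhere
exceeds its chord by more than $b$;
\item[(iv)] $\sigma_1L\le f(L)-f(0)\le\sigma_0L$;
\item[(v)] $f(s)\le b+\min\{f(0)+\sigma_0s,\ f(L)+\sigma_1(s-L)\}$ for all
$s$.
\end{enumerate}
Then there is a concave $g$, equal to $f$ at $0$ and $L$, with slopes in
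$[\sigma_1,\sigma_0]$ and $|f-g|\le b$.
\end{Lemma}

\begin{proof}
Let $g$ be the least concave majorant of the upper semicontinuous function
$f_b=f-b1_{(0,L)}$. By (iv) and (v), $f_b$ lies below both lines in (v). So
does $g$, which bounds its slopes. Any point where $g>f_b$ lies in an
interval on which $g$ is affine, with $g=f_b$ at both ends. There
$f-b\le g$, and $g$ is at most the chord of $f$. By (iii) the interval is
shorter than $u$. Hence $g\le f+b$ on it, by (i) if both ends are in
$(0,L)$ and by (ii) otherwise.
\end{proof}

\begin{Proposition}\label{P:lambda}
{\rm(a)} The limit $\lambda$ exists. It is positive, nonincreasing, convex
and continuous on $[0,\infty)$, and $\lambda(0)=\pi^2/2$.

{\rm(b)} $c\beta^{-1/4}\le\lambda(\beta)e^{\kappa\sqrt\beta}\le C\beta^9$
for $\beta\ge1$.

{\rm(c)} $\beta|\lambda'(\beta)|\le C(1+\beta)^{11}\lambda(\beta)$ for
$\beta>0$, for either one-sided derivative.

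{\rm(d)} $q_\beta(T)\ge e^{-\lambda(\beta)T}$ for all $\beta,T$. For each
$\eta>0$ there is $T_\eta$ such that
$q_\beta(T)\le e^{-(1-\eta)\lambda(\beta)T}$ for all $T\ge T_\eta$ and all
$\beta\ge0$.
\end{Proposition}

\begin{proof}
(a) After time $T$, $X_\beta$ is an independent copy of itself plus an
affine function. So $q_\beta(T+T')\le q_\beta(T)q_\beta(T')$, and the limit
exists and equals $\sup_T(-T^{-1}\log q_\beta(T))>0$. This gives the first
claim in (d), and shows that $\lambda$ is lower semicontinuous. Clearly
$q_\beta(T)$ increases with $\beta$. It is log-concave in $\beta$ by
Pr\'ekopa's theorem \cite{Pr}, applied to finite sets of times, because the
event is convex in $(B,\beta)$. The event $\{|B|\le1/2\text{ on }[0,T]\}$
shows that $\lambda\le\pi^2/2$. Thus $\lambda$ is nonincreasing and convex,
and with lower semicontinuity it is continuous.

To bound $\lambda(0)$ below, fix $\eta$ and $L$. Except with probability
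$4e^{-8T}$ we have $|B|\le4T$ on $[0,T]$. The majorant then has slopes in
$[-8/\eta,8/\eta]$ on $[\eta T,(1-\eta)T]$. Cut this range into intervals
of length $L$, and round the slope at each cut down to a multiple of
$\eta/L$. The rounded slopes form a monotone sequence in a fixed finite
set. So there are $T^{O(1)}$ possible sequences, and each changes only
$O(1)$ times. If the gap is at most $1$ and the rounded slope is $a$ at
both ends of an interval, then $B(s)-as$ oscillates there by at most
$1+\eta$. By Anderson's inequality \cite{An} this is likeliest for $a=0$,
when it has probability $\exp(-(\pi^2/2+o(1))L/(1+\eta)^2)$ as
$L\to\infty$. Let $T\to\infty$, then $L\to\infty$, then $\eta\to0$.

(b) Fix $T\ge2$, write $F=1-q_\beta(T)$, and let $\beta\to\infty$. The
height at time $s$ of the chord over $[s-u,s+v]$ above $X_\beta$ is
Gaussian, with mean $-\beta uv/2$ and variance $uv/(u+v)\le\sqrt{uv}/2$.
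Moreover
\[
\min_{y>0}\frac{(a+\beta y^2/2)^2}y=\kappa a^{3/2}\sqrt\beta,
\quad\text{attained at }y=\sqrt{2a/(3\beta)} .
\]
Taking $a=1$ and $u=v=y$ gives $F\ge c\beta^{-1/4}e^{-\kappa\sqrt\beta}$.
Except with probability $O(e^{-c\beta})$, $X_\beta$ is within $1/\beta$ of
its linear interpolation on a grid of mesh $\beta^{-3}$. A union bound over
triples of grid points, with $a=1-2/\beta$, gives
$F=O(\beta^9e^{-\kappa\sqrt\beta})$. It remains to show that
\begin{equation}\label{E:local}
F/T\le\lambda(\beta)\le(1+o(1))F/(T-1).
\end{equation}
The first inequality follows from the first claim in (d).

For the second, apply Lemma \ref{L:guide} to $X_\beta$ on $[0,L]$, with
$L=\eta(T-1)/F$, $u=1$, $b=1/2$, $\sigma_0=0$ and $\sigma_1=-\beta L$.
Covering $[0,L]$ by intervals of length $T$ with overlaps $1$, we see that
(i) fails with probability at most $\eta+o(1)$. Condition (ii) fails with
probability $o(1)$, by the bound on $F$ and scaling. So does (v), since
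$\sup X_\beta\to0$ in probability and time can be reversed. Conditions
(iii) and (iv) hold if $B$ oscillates by at most $\beta^{1/3}$ on every
unit interval, which fails with probability at most
$CLe^{-c\beta^{2/3}}=o(1)$. The concave functions obtained in this way on
successive intervals of length $L$ join into one concave function. Hence
$q_\beta(kL)\ge(1-\eta-o(1))^k$ for all $k$, and \eqref{E:local} follows as
$\eta\to0$.

(c) By convexity, $\beta|\lambda'(\beta)|\le\lambda(0)$, and
$|\lambda'(\beta)|\le\lambda(\beta-1)$ for $\beta\ge2$. Now use (b).

(d) By \eqref{E:local} there are $T_1$ and $\beta_1$ such that
$-T^{-1}\log q_\beta(T)\ge(1-\eta/2)\lambda(\beta)$ for $T=T_1$ and
$\beta\ge\beta_1$. Along $T=2^kT_1$ the left side increases to $\lambda$,
uniformly on $[0,\beta_1]$ by Dini's theorem. So one value $T_2$ works for
all $\beta$. Finally $q_\beta(T)\le q_\beta(T_2)^{\lfloor T/T_2\rfloor}$.
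\end{proof}

For bounded $\beta$ we need another way of making the concave functions
fit together.

\begin{Lemma}\label{L:glue}
Let $0<\eta<1/4$, and let $\beta$ be $0$ or lie in a given compact subset
of $(0,\infty)$. For all large $T$, uniformly in $\beta$, and for either
sign $\varsigma$, the following has probability at least
$e^{-(\lambda(\beta)+\eta)T}$. We have $|B(T)|<\eta T$, and there is a
concave $g$ on $[0,T]$ with
\[
g(0)=0,\qquad\max|X_\beta-g|<\tfrac12+\eta,\qquad
0<\varsigma\,(X_\beta(T)-g(T))<\eta,
\]
where $g=0$ if $\beta=0$, and $g$ has slopes in $[1-\beta T,-1]$ if
$\beta>0$.
\end{Lemma}

\begin{proof}
For $\beta=0$ this is the usual estimate for Brownian motion in an
interval. Let $\beta>0$ and fix a small $\alpha>0$. The gap on $[0,T]$
depends only on the Brownian bridge, so it is independent of $B(T)$. The
squared increments of $B$ over the unit intervals of $[0,T]$, the last
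possibly shorter, sum to at most $CT$ except with probability $e^{-6T}$. So
with probability at least $\frac12e^{-\lambda(\beta)T}$ this bound holds,
$|B(T)|\le\sqrt T$, and $|X_\beta-g|\le1/2$ for some concave $g$.

On this event there are integers $k\in[\alpha T,2\alpha T]$ and
$k'\in[T-2\alpha T,T-\alpha T]$ such that the four unit increments next to
them are bounded by $C/\sqrt\alpha$. By concavity, the slopes of $g$ on
$[k,k']$ lie in $[-\beta k'-a,-\beta k+a]$, with $a$ independent of $T$. By
the Cauchy--Schwarz inequality, $|B(k')-B(k)|\le C\sqrt\alpha\,T$. Hence,
for some deterministic $k,k'$, the increments of $B$ on $[k,k']$ obey this
last bound and admit such a $g$ on $[k,k']$ with probability at least
$\frac12T^{-2}e^{-\lambda(\beta)T}$.

Condition on these increments, and fix $g'$ on $[k,k']$ and the value
$y\in[-\frac12,\frac12]$ required of $X_\beta(k)-g(k)$. Extend $g'$ by
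\begin{align*}
g'(s)&=\min\{-1,\ \max(-\beta s,-\beta k+a)\},&&s<k,\\
g'(s)&=\max\{1-\beta T,\ \min(-\beta s,-\beta k'-a)\},&&s>k',
\end{align*}
and set $g(0)=0$. Then $g$ is concave with the stated slopes. Require that
on $[0,k]$ the process $X_\beta-g$ stays below $(1+\eta)/2$ in absolute
value and ends within $\eta/2$ of $y$. Require that on $[k',T]$ it stays
below $\frac12+\eta$ in absolute value and ends as in the statement. On
these two intervals the drift of $X_\beta-g$ has $L^2$ norm $O(1)$. By the
Cameron--Martin formula and the Cauchy--Schwarz inequality, each
requirement has probability at least a constant times the square of its
probability without drift. Together they cost at most $C\alpha T+O(1)$ in
the exponent, and they give $|B(T)|\le C\sqrt\alpha\,T+O(1)$. Take $\alpha$
small.
\end{proof}

\section{Coarse Graining}

Let $x(\theta)$ be a vertex of $\Co(\Gamma_0)$ that maximizes
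$n_\theta\cdot x$. These points occur along $\Gamma_0$ in the order of
$\theta$. For $0\le j<2M$ let $\alpha_j$ be the part of $\Gamma_0$ from
$x(j\eps)$ to $x((j+1)\eps)$. Let $\delta=\delta(l)\to0$ with
$\delta\ge R^{-2/5}$. Let $\cG_\delta$ be the event that
$|\Int\Gamma_0|\ge l^2$ and that, for some $x_*\in\mathbb{R}^2$, every
$x(\theta)$ is within $C\delta^{1/4}R$ of $x_*+Rz(\theta)$ and every
$\alpha_j$ lies within $C\delta^{1/4}R$ of $x_*+Rz(I_j)$. We begin with a
skeleton estimate of the kind found in \cite{ACC} and \cite{Al}.

\begin{Lemma}\label{L:apriori}
For large $l$,
$P(\{|\Int\Gamma_0|\ge l^2\}\setminus\cG_\delta)\le e^{-\cW_1l-\delta R/2}$.
\end{Lemma}

\begin{proof}
We may assume $\diam\Gamma_0\le CR$. Let $k=\lceil\sqrt R\,\rceil$, and
consider polygons with at most $k+1$ vertices taken in order along
$\Gamma_0$. By the BK inequality, one of them has $\tau$-length above
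$\cW_1l+\delta R$ with probability at most $R^{Ck}e^{-\cW_1l-\delta R}$,
and $k\log R=o(\delta R)$. Suppose that none does.

The hull $K$ lies within $C\sqrt R$ of the polygon with vertices
$x(2\pi i/k)$. So this polygon has $\tau$-length at least
$\cW(\partial K)-C\sqrt R$, and
$\cW_1l\le\cW(\partial K)\le\cW_1l+2\delta R$. By \eqref{E:Bon}, the inner
and outer radii of $K$ both satisfy $|W|(r-R)^2\le2\delta Rr$. Hence $K$ is
within Hausdorff distance $C\sqrt\delta R$ of some $x_*+RW$. Since
$\partial W$ has positive curvature, the claim about $x(\theta)$ follows.
Finally, let $y$ be a site of $\Gamma_0$ between consecutive vertices
$x,x'$ of the polygon. Adding $y$ as a vertex shows that
$\tau(y-x)+\tau(x'-y)\le\tau(x'-x)+2\delta R$, so
$|y-x|\le C\delta^{1/4}R$.
\end{proof}

Let $\cP_0,\dots,\cP_{2M-1}$ be translation-invariant sets of paths. For a
capped walk and an angle $\theta_+$, let $F_j$ be the event that
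$S_N=rz(\theta_+)$ and the chain contains a path in $\cP_j$ from $S_0$ to
$S_N$. By (R1), such a path runs through the pieces in order and visits
every junction. Let $Q_j$ be the supremum of $Q(F_j)$ over $N\le C\eps r$
and over parameters for which
\begin{equation}\label{E:param}
r/R-1,\qquad\theta_0-j\eps,\qquad\theta_+-(j+1)\eps
\quad\text{are }O(\delta^{1/4}).
\end{equation}

\begin{Proposition}\label{P:up}
We have
\[
P\big(\cG_\delta,\ \alpha_j\in\cP_j\text{ for all }j\big)
\le R^{O(1)}e^{-\cW_1l}\prod_{j<2M}\big(Q_j^{1-C\eps}+e^{-c\eps R}\big).
\]
\end{Proposition}

\begin{proof}
For a curve $\alpha$, let $a(\alpha)$ be the signed area of $\alpha$ closed
up by its chord. If $\alpha$ is a path with both ends on
$\partial\Co(\alpha)$, it can be closed outside its hull without
self-crossing. The winding numbers defining $a(\alpha)$ are then bounded by
$1$, so
\begin{equation}\label{E:wind}
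|a(\alpha)|\le C(\diam\alpha)^2 .
\end{equation}
At the cost of a factor $R^{O(1)}$, fix the points $x_j=x(j\eps)$ and the
numbers $a_j=a(\alpha_j)$.

For $r$ near $R$ there is a unique short arc $rz([\theta_0,\theta_+])$ with
chord $x_{j+1}-x_j$, and it depends smoothly on $(x_{j+1}-x_j)/r$. Let
$\sigma_j$ be its translate from $x_j$ to $x_{j+1}$, and let $\sigma$ be
the closed curve formed by the $\sigma_j$. As $r$ grows the arcs move
toward their chords, so $\cW(\sigma)$ decreases. At $r=R$ it equals
$2|W|R+O(\delta^{1/4}R)$. We can therefore choose $r$ so that
$\cW(\sigma)=2|W|r$ and \eqref{E:param} holds. The curve $\sigma$ is
star-shaped about $x_*$, so $A(\sigma)\le|W|r^2$ by the Wulff inequality.
Put
\[
H_j=\cW(\sigma_j)+\big(a_j-a(\sigma_j)\big)/r .
\]
Since $\sum(a_j-a(\sigma_j))=|\Int\Gamma_0|-A(\sigma)\ge|W|(R^2-r^2)$,
\begin{equation}\label{E:sumH}
\sum_jH_j\ge|W|(r+R^2/r)\ge\cW_1l .
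\end{equation}

Let $E_j$ be the event that there is an open path $\alpha\in\cP_j$ from
$x_j$ to $x_{j+1}$, with both ends on $\partial\Co(\alpha)$, with
$\diam\alpha\le C\eps r$ and with $a(\alpha)=a_j$. These increasing events
occur disjointly. By the BK inequality and \eqref{E:sumH} it is enough to
show that
\[
P(E_j)\le CRe^{-H_j}\big(Q_j^{1-C\eps}+e^{-c\eps R}\big).
\]
Write $x=x_{j+1}-x_j$. By \eqref{E:wind},
$H_j\le\tau(x)+C\eps|x|\le t_0\cdot x+\nu|x|/2$. So the exceptional
clusters in (R2) are covered by the second term.

Otherwise the cluster is a chain, which we translate to start at
$rz(\theta_0)$. All its displacements lie in $\cY$, so $\Omega$ holds and
$N\le C\eps r$. The part of $\alpha$ in $\gamma_k$ has diameter at most
$Cd_k$, and by (R1) it satisfies the hypothesis of \eqref{E:wind}. Hence
$A(S)=A(\alpha)\pm C\sum d_k^2$. Both $m_N$ and $S_N$ lie on
$r\,\partial W$, at distance $|Y_N|$, so
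\[
A(m)+\tfrac12m_N\wedge S_N=A(\sigma_j)\pm C(1+|Y_N|^2).
\]
In this position $\cW(\sigma_j)=2A(\sigma_j)/r$ and
$a_j-a(\sigma_j)=A(\alpha)-A(\sigma_j)$. Thus \eqref{E:area} gives
$H=H_j\pm C(\Xi+1)$. By \eqref{E:RN}, H\"older's inequality and Lemma
\ref{L:Xi}, the chains with $N$ pieces contribute at most
\[
Ce^{-H_j}E[e^{C\Xi};\Omega\cap F_j]\le Ce^{-H_j}Q_j^{1-C\eps}.
\]
Now sum over $N$.
\end{proof}

\section{Assembling a Droplet}

We now go in the opposite direction and build a cluster from tilted walks.
Let $\Delta=\Delta(l)$ satisfy $\Delta/\log R\to\infty$ and $\Delta=o(R)$.
Put $r=R-C_0\sqrt{R\Delta}$, where $C_0$ is a large constant. For
$0\le j<M$, \emph{walk $j$} is the uncapped tilted walk with
$\theta_0=j\eps$, run up to the last $N$ with $\theta_N\le(j+1)\eps$. A
\emph{link} is a chain of interior pieces for the angle $0$ which stays
within $(R/\Delta)^{1/4}$ of the horizontal line through its first site. A
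\emph{half necklace} is a link followed by realizations of walks
$0,\dots,M-1$, translated so as to join end to end. A \emph{necklace} is
the closed chain made of two half necklaces with equal displacements, the
second rotated by $\pi$. The links serve to adjust the area.

\begin{Proposition}\label{P:low}
Let $y_0,\dots,y_{M-1}$ be vectors with $\sum|y_j|\le\sqrt{R\Delta}$. Let
$G_j$ and $G_j'$ be events for walk $j$ on which $Y_N=y_j$, and suppose
that $\Pi=\prod_jQ(G_j)Q(G_j')\ge e^{-\Delta/\eps}$. Then for large $l$ the
following has probability at least $\Pi\,e^{-\cW_1l-C\Delta}$. We have
$|\Int\Gamma_0|\ge l^2$, and $\Gamma_0$ is contained in, and visits every
junction of, a necklace whose walks belong to the $G_j$ in one half and to
the $G_j'$ in the other. Each junction is within $o(R)$ of $Rz(\theta)$,
where $\theta$ is its angle.
\end{Proposition}

\begin{proof}
By Lemma \ref{L:Xi}, each of the given events $G$ keeps half of its
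probability when we impose $\Omega$ and $\Xi\le C\eps(1-\log Q(G))$. The
values of $\Xi$ for the $2M$ walks then sum to at most $C\Delta$. In
particular $d_k=\diam\gamma_k$ for all pieces. At a cost
$R^{O(1)}=e^{o(\Delta)}$, we also fix the area between each polygon $S$ and
its chord.

First omit the links. The junctions form a closed polygon $S$, whose signed
area $A_0$ is now fixed. Each half has displacement $v$ or $-v$, where
$|v-2rz(\pi)|\le C\sqrt{R\Delta}$. Place the midpoint of the two ends of a
half within distance $1$ of the origin. Let $m$ be the closed polygon of
the points $rz(\theta)$ attached to the junctions, and let $Y=S-m$. Along
each walk $Y$ differs from that walk's own $Y$ by a constant vector, of
length at most $C\sqrt{R\Delta}$. Therefore
\begin{equation}\label{E:Ybounds}
\max|Y|^2+|A(Y)|+\sum(\diam\gamma_k)^2\le CR\Delta .
\end{equation}
It follows that $A_0=|W|r^2\pm CR\sqrt{R\Delta}$, with $C$ independent of
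$C_0$. We fix $C_0$ so large that $l^2-A_0$ is positive and of order
$R\sqrt{R\Delta}$.

Define $d$ by $A_0+dv_2=l^2+C_2R\Delta$, with $C_2$ a large constant. Then
$d$ is of order $\sqrt{R\Delta}$. Draw independent pieces from
$\mathbb{P}_0$ until the abscissa reaches $d$, which takes at most $d+1$
pieces. Put $b=(R/\Delta)^{1/4}\to\infty$. By Donsker's theorem, a run of
$\lceil b^2\rceil$ pieces started within $b/4$ of the axis stays within $b$
of it, and ends within $b/4$, with probability at least $c$. So we obtain a
link with probability at least $e^{-C(1+d/b^2)}\ge e^{-C\Delta}$. By the
exponential tails we may also require an overshoot of at most $C\Delta$. At
a polynomial cost we fix the displacement $x$ of the link.

Insert two such links. This adds to the signed area $x\wedge v$, together
with the areas between the links and their chords, for a total of
$dv_2\pm CR\Delta$. The bound \eqref{E:Ybounds} persists after recentering,
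with $m$ constant along the links. None of these error constants depends on
$C_2$ once $l$ is large. So for large $C_2$, the signed area exceeds $l^2$
by more than the total area of the diamonds $(S_{k-1}+\cY)\cap(S_k-\cY)$,
and it is at most $l^2+CR\Delta$. By \eqref{E:area} for closed polygons,
the sum of the quantities $H$ over the necklace is at most
\begin{equation}\label{E:Htotal}
l^2/r+|W|r+C\Delta=\cW_1l+|W|(R-r)^2/r+C\Delta\le\cW_1l+C\Delta .
\end{equation}

Let $\gamma_k$ be a piece with angle $\theta$ and cone $\cY$. Both its
junctions equal $rz(\theta)+o(R)$, and $z(\theta)\wedge y\ge c|y|$ on
$\cY$. So its diamond lies in the sector between the rays through $S_{k-1}$
and $S_k$, and meets these rays only at the junctions. The polygon $S$
winds once around the origin. Hence the pieces meet only at junctions. Any
circuit of the necklace around the origin visits all junctions and encloses
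area at least $l^2$.

A connected graph is a cluster with probability $(1-p)^ip^{i'}$, where $i$
is its number of bonds and $i'$ is the number of other bonds touching it.
For a bond-disjoint union this is at least the product over the parts. For
a chain of interior pieces it is at least $c\prod w$, as we see from (R2)
by attaching fixed end pieces. So each necklace is a cluster with
probability at least $c^{2M+2}\prod w$. The ends of all walks and links are
fixed sites, so these events are disjoint. Given one of them, the chance
that another cluster surrounds the necklace is $o(1)$. Summing, and using
\eqref{E:RN} and \eqref{E:Htotal}, we obtain the proposition.
\end{proof}

\begin{Corollary}\label{C:norm}
$\log P(|\Int\Gamma_0|\ge l^2)=-\cW_1l+O(\log l)$.
\end{Corollary}

\begin{proof}
For the upper bound use Lemma \ref{L:apriori} and Proposition \ref{P:up},
with $\delta=R^{-1/3}$ and $Q_j\le1$. For the lower bound, by
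\eqref{E:Bern} there are $y_j$ with $|y_j|\le C\sqrt R$ and
$Q(Y_N=y_j)\ge c/R$. Apply Proposition \ref{P:low} with
$G_j=G_j'=\{Y_N=y_j\}$, and with $\Delta/\log R\to\infty$ arbitrarily
slowly.
\end{proof}

\section{Staying Close to the Convex Hull}

In this section we prove Theorem \ref{T:lower}. If $\beta_0=h^3/R\ge1$,
then $1\le\Phi\le2\pi h\lambda(\rho_*\beta_0)$ for large $l$. So by
Proposition \ref{P:lambda}(b) we always have $\beta_0=O((\log h)^2)$, as in
\eqref{E:stand}, and $\lambda(\rho(\theta)\beta_0)\ge h^{-C}$ for all
$\theta$. Also $\Phi\le\pi^3R/h^2$.

For a set of angles $J$, let $\Phi(J)$ be defined like $\Phi$ but with the
integral over $J$. We identify a block with its interval of angles. By
Proposition \ref{P:lambda}(c), a block $J$ as in Lemma \ref{L:couple}
satisfies
\begin{equation}\label{E:Riem}
T\lambda(\beta)=(1+o(1))\Phi(J),
\end{equation}
and a negligible probability is $o(\Phi(J))$. By (c) again, the integrand
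is comparable to its maximum on an interval of length $(\log h)^{-22}$. So
a set of angles of measure $O(h^{-1/5})$ contributes $o(\Phi)$.

\begin{proof}[Proof of Theorem \ref{T:lower}, upper bound]
Take $\delta=1/h$, so that $\Phi=o(\delta R)$. Let $\cP_j$ be the set of
paths $\alpha$ such that for each $x\in\alpha$ there is an angle $\varphi$
with
\begin{equation}\label{E:support}
|\varphi-j\eps|\le2\eps,\qquad n_\varphi\cdot(y-x)\le h
\quad\text{for all }y\in\alpha .
\end{equation}
On $\cG_\delta\cap\{\MLR(\Gamma_0)\le h\}$ we have $\alpha_j\in\cP_j$ for
all $j$: use the supporting line of the hull at the boundary point nearest
to $x$.

We estimate $Q(F_j)$. By \eqref{E:Bern} we may assume
$\max|Y_k|\le Rh^{-1/2}$, at the cost of adding $Ce^{-cR/h}$. Then $F_j$
forces $\theta_N=\theta_++O(h^{-1/2})$. Let $\theta_k\in I_j$ be at
distance at least $h^{-1/5}$ from the ends of $I_j$, and let $\varphi$
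correspond to $x=S_k$ in \eqref{E:support}. Then
$n_\varphi\cdot(m_i-m_k)\le3Rh^{-1/2}$ for all $i\le N$. By the curvature
of $\partial W$, this gives $|\varphi-\theta_k|\le Ch^{-1/4}$.

Fill this range of indices with disjoint blocks having
$2T_\eps\le T=O(1)$, and read the profile of each in the direction of its
initial angle. A block spans an angle $O(h^2/R)=o(h^{-1/4})$. So for each
vertex of the profile there is a line of slope $O(h^{-1/4})$, at distance
$h$ from that vertex, which lies above the whole profile. By Lemma
\ref{L:couple}, up to negligible probability, $X_\beta$ must then have gap
at most $a=1+O(h^{-1/3})$ on $[0,T]$. By scaling this has probability
$q_{\beta a^3}(T/a^2)$. By Proposition \ref{P:lambda}(c),(d) and
\eqref{E:Riem}, the condition on the block $J$ therefore has probability at
most $e^{-(1-2\eps)\Phi(J)}$. The blocks are independent, so
\[
Q_j\le2\exp\big(-(1-2\eps)\Phi(I_j)+o(\Phi)\big).
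\]
Lemma \ref{L:apriori}, Proposition \ref{P:up} and Corollary \ref{C:norm}
now give $P_l(\MLR(\Gamma_0)\le h)\le e^{-(1-C\eps)\Phi}$ for large $l$.
\end{proof}

\begin{Definition}
Let $b>0$ and $v\in\mathbb{R}^2$. A chain from $x$ to $y$ with interval of
angles $J$ is \emph{$(b,v)$-guided} if it lies within distance $b$ of a
convex arc from $x$ to $y-v$ whose tangent angle is nondecreasing and stays
in $J$.
\end{Definition}

If consecutive chains are $(b,v_i)$-guided, we can translate their arcs so
as to join them. The concatenation is then $(b',\sum v_i)$-guided, where
$b'=b+\max_k|\sum_{i\le k}v_i|$.

From now on $\Delta=2\eps\Phi$, so that $r/R=1+O(1/h)$. We write
$\eps'=\eps(1+\beta_0)^{-11}$. Passing to subsequences, we assume that
$\beta_0$ converges in $[0,\infty]$.

\begin{Lemma}\label{L:events}
For large $l$ there are vectors $y_j$ with $\sum|y_j|\le\sqrt{R\Delta}$,
and events $G_j\subset\{Y_N=y_j\}$ with
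$\prod_{j<M}Q(G_j)\ge e^{-(1+\eps)\Phi/2}$, such that on $G_j$ walk $j$ is
$((\frac12+\eps')h,v)$-guided for some $v$ with $|v|\le\eps\eps'h$.
\end{Lemma}

\begin{proof}
Values of $Y_N$ can be fixed at a polynomial cost. So it suffices to bound
$|Y_N|$ on $G_j$ by numbers whose sum is at most $\sqrt{R\Delta}$, with
some room in the probability. Below, $\eta$ is small in terms of $\eps$ and
$\lim\beta_0$. Note that $\Phi([0,\pi])=\Phi/2$.

\emph{Case 1: $\lim\beta_0<\infty$.} Now $\Phi$ is of order $R/h^2$. Split
each walk into blocks of between $T_0h^2$ and $3T_0h^2$ pieces, with $T_0$
large. We claim that for each block, with initial angle $\theta$, and for
either sign $\varsigma$, the following has probability at least
$e^{-(\lambda(\beta)+2\eta)T}$. The block is
$((\frac12+2\eta)h,\,un_\theta)$-guided for some $u$ with
$0<\varsigma u<\eta h$, and $Y$ changes along it by at most $C\eta Th$.

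It is enough to check this along sequences of blocks for which $t_0$ is
fixed and $\theta$, $T$ and $\beta$ converge. Read the profile in direction
$\theta$. By Lemma \ref{L:couple}, $f(Ls/T)/h$ converges in law to
$X_\beta$. By the two-dimensional invariance principle, the change in $Y/h$
converges jointly with it to $B(T)x+Ze_\theta$. Here $x$ is a vector with
$|x|\le C$, and $Z$ is a centered Gaussian, independent of $B$, with
variance at most $CT$. The event in Lemma \ref{L:glue} is open, and
$|Z|<\eta T$ with probability at least $1/2$. We take as arc the rescaled
graph of $g$. If $\beta\to0$, it is a segment in direction $\theta$.
Otherwise a slope $-\sigma$ of $g$ becomes the angle
$\theta+(1+o(1))\sigma/(\rho h)$, while the block spans the angle
$(1+o(1))\beta T/(\rho h)$. Since $1\le\sigma\le\beta T-1$, the claim
follows.

Run through the blocks of a walk in order, each time choosing $\varsigma$
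opposite to the sign of the sum of the earlier values $u$. (This is the
familiar device for small deviations of random walks; compare \cite{Mo}.)
The partial sums of the $u$ stay below $\eta h$ in absolute value. By
summation by parts, those of the vectors $un_\theta$ stay below $2\eta h$.
So the walk is $((\frac12+4\eta)h,v)$-guided with $|v|\le2\eta h$. The
values $T$ of all blocks sum to at most $CR/h^2$. Hence the bounds on
$|Y_N|$ sum to at most $C\eta R/h$, and by \eqref{E:Riem} the product of
the probabilities is at least $\exp(-\Phi/2-C\eta R/h^2)$. For small $\eta$
this suffices.

\emph{Case 2: $\beta_0\to\infty$.} Split each walk into blocks $J$ with
\[
1\le\max\big(\Phi(J)/\eta,\ \beta_0^6|J|\big)\le3,
\]
where $|J|$ is the angle spanned. There are at most
$\Phi/\eta+\pi\beta_0^6$ blocks in all, and each has many more than $h^2$
pieces. Except with negligible probability, the profile of $J$ in its
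initial direction is a graph $f$, and the block lies within $Ch^{1/4}$ of
it. We apply Lemma \ref{L:guide} with $u=h^2$ and
$b=(\frac12+C\beta_0^{-12})h$, taking for $\sigma_0$ and $\sigma_1$ the
slopes of the two end directions of $J$.

First require that $Y$ varies by at most $\beta_0^{1/3}h$ in each
successive run of $\lceil h^2\rceil$ pieces. By \eqref{E:Bern}, a run fails
with probability at most $Ce^{-c\beta_0^{2/3}}$. By Proposition
\ref{P:lambda}(b), these probabilities sum to $o(\Phi(J))$. Over any
$n\ge ch^2$ pieces, $Y$ then varies by at most $C\beta_0^{1/3}n/h$. The
middle of the corresponding arc of $m$ is at distance at least
$cn^2/R\ge c\beta_0n/h$ from its chord, and each end of the arc is that far
from the tangent at the other end. This gives (iii) and (iv).

Next cover $J$ by sub-blocks with $T$ of order $1/\eta$, consecutive ones
overlapping in $Ch^2$ pieces, so that each interval of abscissae of length
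$h^2$ belongs to one of them. In Lemma \ref{L:couple} we now have
$\sec\psi\le1+C\beta_0^{-12}$. So the gap on a sub-block exceeds $2b$ with
probability at most $1-q_\beta(T)\le T\lambda(\beta)$, plus a negligible
term. By \eqref{E:Riem}, (i) fails with probability at most
$(1+C\eta)\Phi(J)$. In the same way, by scaling and Proposition
\ref{P:lambda}(b), (ii) fails with probability $O(e^{-c\sqrt{\beta_0}})$.

If (v) fails, then for some $k$, $Y$ changes by more than $h/4+ck^2/R$ over
the first or the last $k$ pieces of $J$. Apply \eqref{E:Bern} once to
$k\le\sqrt{hR}$ and once to each dyadic range of larger $k$. The total
probability is at most $Ce^{-c\sqrt{\beta_0}}$.

Hence there is an event $G_J$ on which $J$ is $(b+Ch^{1/4},0)$-guided, and
whose complement has probability
\[
p_J\le(1+C\eta)\Phi(J)+O(e^{-c\sqrt{\beta_0}})\le4\eta .
\]
Summing over all blocks gives $\sum p_J\le(1+C\eta)\Phi/2$, so
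$\prod(1-p_J)\ge e^{-(1+C\eta)\Phi/2}$. When all the $G_J$ hold, each walk
is $((\frac12+\eps')h,0)$-guided, because $\beta_0^{-12}+h^{-3/4}=o(\eps')$.

Given these events the blocks are still independent. Let $J$ have $n_J$
pieces, and let $Y_J$ be the change in $Y$ along it. We have
$|EY_J|\le Cn_J/R$ and $E|Y_J|^4\le Cn_J^2$. By H\"older's inequality,
\[
|E[Y_J\mid G_J]|\le Cp_J^{3/4}\sqrt{n_J}+Cn_J/R,\qquad
E[|Y_J|^2\mid G_J]\le Cn_J .
\]
So with conditional probability at least $1/2$, walk $j$ has
$|Y_N|\le C\sqrt R+C\sum_{J\subset I_j}p_J^{3/4}\sqrt{n_J}$. By the
Cauchy--Schwarz inequality these bounds sum to at most
$C\eta^{1/4}\sqrt{R\Phi}+O(\sqrt R)$. For small $\eta$ this is below
$\sqrt{R\Delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lower}, lower bound]
Apply Proposition \ref{P:low} with $G_j'=G_j$ from Lemma \ref{L:events}.
The links are guided by horizontal segments, with errors at most
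$(R/\Delta)^{1/4}$. This is $O(h^{1/2})$ in Case 1 and at most $h^{3/4}$ in
Case 2, hence $o(\eps'h)$. Join all the guiding arcs. The result has a
nondecreasing tangent angle in $[0,2\pi]$, and fails to close by at most
$C\eps'h$. Insert the missing segment at the place dictated by its
direction. This gives the boundary of a convex body $K$, and the necklace
lies within $b=(\frac12+C\eps')h$ of $\partial K$.

So $\Co(\Gamma_0)$ is contained in the $b$-neighborhood of $K$, and every
point of $\Gamma_0$ is within $2b$ of the complement of this neighborhood.
Thus $\MLR(\Gamma_0)\le2b$. With Corollary \ref{C:norm},
\[
P_l\big(\MLR(\Gamma_0)\le(1+C\eps')h\big)\ge e^{-(1+C\eps)\Phi}.
\]
Use this with $h/(1+2C\eps')$ in place of $h$. By Proposition
\ref{P:lambda}(c), the replacement changes $\Phi$ by a factor $1\pm C\eps$.
Let $\eps\to0$.
\end{proof}

\section{Making a Deep Pocket}\label{S:dent}

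Under the hypotheses of Theorem \ref{T:upper} we have $h^3/R\to\infty$,
$\Psi=o(h)$ and $h=o(R)$.

\begin{proof}[Proof of Theorem \ref{T:upper}, upper bound]
Take $\delta=\max(R^{-1/3},\sqrt{\Psi/R})$. Suppose that $\cG_\delta$ holds
and that $y\in\Gamma_0$ has depth at least $h$ in the hull. Then $y$ lies,
along $\Gamma_0$, between two consecutive vertices $x,x'$ of the hull. All
three points belong to one $\alpha_j$. The side $[x,x']$ has outward normal
$n_\varphi$ with $\varphi\in I_j$, and
$n_\varphi\cdot(x-y)=n_\varphi\cdot(x'-y)\ge h$. For this $j$ let $\cP_j$
be the set of paths containing three such points in this order, and put no
condition on the other arcs. By Lemma \ref{L:apriori}, Proposition
\ref{P:up} and Corollary \ref{C:norm}, it is enough to show that
$Q_j\le R^{O(1)}e^{-(1-C\eps)\Psi}$.

A piece of diameter above $\eps h$ occurs with probability at most
$CRe^{-c\eps h}$. If there is none, replace the three points by nearby
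junctions and round $\varphi$ to a multiple of $1/R$. Then for one of
$R^{O(1)}$ choices of $\varphi$ and of $1\le a-i<a<a+k<N$,
\[
Z:=n_\varphi\cdot\Big(\frac{kS_{a-i}+iS_{a+k}}{i+k}-S_a\Big)
\ge(1-3\eps)h .
\]
Evaluate $\mu$ and $\rho$ at $\varphi$, and put $u=\mu\sqrt{ik}$. The mean
of $n_\varphi\cdot\xi_{n+1}$ is $\mu(\theta_n)\sin(\varphi-\theta_n)$,
which decreases by $(1\pm C\eps)\mu^2/(r\rho)$ at each step. With
\eqref{E:moments} this gives
\[
EZ=-(1\pm C\eps)\frac{u^2}{2r\rho},\qquad
\Var Z=(1\pm C\eps)\frac\mu\rho\,\frac{ik}{i+k}\le(1+C\eps)\frac u{2\rho}.
\]
The variable $Z$ is a combination of the $n_\varphi\cdot\xi_n$ with
coefficients in $[-1,1]$. Let $\zeta=(32\rho h/(3r))^{1/2}$, which tends to
$0$. By Chernoff's bound the logarithm of $Q(Z\ge(1-3\eps)h)$ is at most
\[
-(1-C\eps)\zeta\Big(h+\frac{u^2}{2r\rho}\Big)
+(1+C\eps)\frac{\zeta^2u}{4\rho}.
\]
Maximizing over $u$ bounds this by
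\[
-(1-C\eps)\zeta h+(1+C\eps)\frac{\zeta^3r}{32\rho}
\le-(1-C\eps)\tfrac23\zeta h .
\]
Finally $\frac23\zeta h=\kappa(\rho h^3/r)^{1/2}\ge(1-o(1))\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:upper}, lower bound]
Take $\Delta=2\eps\Psi$. Choose $j<M$ such that $\rho$ attains its minimum
in $I_j$, and let $a$ be the middle index of walk $j$. Evaluate $\mu$,
$\rho$, $e$ and $n$ at $\theta_a$, and put
\[
h'=(1+\eps)h,\qquad\zeta=\Big(\frac{32\rho h'}{3r}\Big)^{1/2},\qquad
u=\frac{\zeta r}4,\qquad k=\lceil u/\mu\rceil .
\]
Then $\sqrt k\ll h\ll u\ll R$. The pocket is to appear in only one half of
the necklace, so we create it without changing the law of $Y_N$.

Let $\cF$ be generated by the unordered pairs
$\{\gamma_{a+1-i},\gamma_{a+i}\}$, $1\le i\le k$, and by all the other
pieces. It determines $Y_N$ and $S_{a+k}-S_{a-k}$. Put
\[
Z_i=\tfrac12n\cdot(\xi_{a+i}-\xi_{a+1-i}),\qquad
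Z=\sum_{i\le k}Z_i=n\cdot\Big(\frac{S_{a-k}+S_{a+k}}2-S_a\Big).
\]
Let $Q'$ have density $e^{\zeta Z}/E[e^{\zeta Z}\mid\cF]$ with respect to
$Q$. It agrees with $Q$ on $\cF$, and under it the ordered pairs remain
independent.

Given $\cF$, only the sign of $Z_i$ is random. The tilts of the two pieces
of a pair differ by at most $C\zeta$, so
$|E[Z_i\mid\cF]|\le C\zeta(|\xi_{a+i}|+|\xi_{a+1-i}|)^2$. By
\eqref{E:moments}, $\sum_iE\Var(Z_i\mid\cF)\sim u/(2\rho)$. The third
derivative of $\log E[e^{sZ_i}\mid\cF]$ in $s$ is bounded by $C|Z_i|^3$,
and $EZ\sim-u^2/(2r\rho)$ as above. Taylor expansion therefore gives, for
the mean under $Q'$ and the relative entropy,
\[
E'Z\sim\frac{\zeta u}{2\rho}-\frac{u^2}{2r\rho}=h',\qquad
E'\log\frac{dQ'}{dQ}\sim\frac{\zeta^2u}{4\rho}
=\kappa\Big(\frac{\rho h'^3}r\Big)^{1/2}\le(1+C\eps)\Psi .
\]
Under $Q'$ the variance of $Z$ is $O(k)$, and
$n\cdot(S_{a+k}-S_{a-k})=o(h)$ in probability, because this holds under
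$Q$. So with $Q'$-probability tending to one,
\begin{equation}\label{E:pocket}
S_{a+\varsigma k}-S_a=\varsigma(u+o(u))\,e+(h'+o(h))\,n,
\qquad\varsigma=\pm1 .
\end{equation}

Call $y$ typical if $|y|\le\sqrt{R\log R}$ and $Q(Y_N=y)\ge R^{-2}$. By
\eqref{E:Bern}, $Y_N$ is typical with probability tending to one, under $Q$
and hence under $Q'$. For any event $G$, the entropy inequality says that
$-Q'(G)\log Q(G)\le1+E'\log(dQ'/dQ)$. So there is a typical $y_j$ such that
the event $G_j$ that $Y_N=y_j$ and \eqref{E:pocket} holds has
$Q(G_j)\ge e^{-(1+C\eps)\Psi}$. Let $G_j'=\{Y_N=y_j\}$, and choose the
other events as in Corollary \ref{C:norm}.

On the event of Proposition \ref{P:low}, $\Gamma_0$ visits $S_a$, and its
hull contains the triangle with vertices $0$, $S_{a-k}$ and $S_{a+k}$. The
point $S_a$ lies in this triangle, at distance $h'+o(h)$ from one side and
at least $cu$ from the other two. Hence $\MLR(\Gamma_0)\ge h$. By Corollary
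\ref{C:norm} this event has $P_l$-probability at least
$e^{-(1+C\eps)\Psi}$.
\end{proof}

\section{The Two Ends of the Range}

\begin{proof}[Proof of Theorem \ref{T:ends}(i)]
Here constants may depend on $h$. Let
\[
u(l)=-\log P\big(|\Int\Gamma_0|\ge l^2,\ \MLR(\Gamma_0)\le h\big).
\]
An isolated square circuit shows that $u(l)\le Cl$, so we may restrict to
circuits of diameter at most $Cl$. A convex lattice polygon of this size
has $O(l^{2/3})$ sides, since its sides are distinct lattice vectors. So at
a cost $e^{o(l)}$ we may fix the hull $K$. It contains a disc of radius
$cl$.

Remove a long but bounded segment from each end of each side of $K$,
discarding sides that are too short. For each remaining segment $I$, let
$H_I$ be the half-strip perpendicular to $I$ that starts at depth $h$ in
$K$ and runs outward. These half-strips are disjoint, and $\Gamma_0$
crosses each rectangle $H_I\cap K$ lengthwise. At a further cost
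$e^{o(l)}$, fix the bonds by which one such crossing enters and leaves each
rectangle. Since $\Gamma_0$ is outermost, the following event $E_I$ occurs:
an open path in the rectangle joins these two bonds, and no open path in
$H_I$ with both ends on that path leaves $K$. The $E_I$ are independent, so
$\prod P(E_I)\ge e^{-u(l)-o(l)}$.

Let $K'$ be a copy of $K$ dilated by an integer $k$ and placed around the
origin. Each side of $K'$ consists of $k$ translates of a side of $K$.
Require all the corresponding translates of the $E_I$. Since $h\ge3$,
consecutive crossings can be joined by prescribed paths in $K'$ that stay
within $h$ of $\partial K'$ and avoid the half-strips. Open these paths.
Close every other bond that is not contained in a half-strip and is within
$2\log^2l$ of an uncovered part of $\partial K'$. This prescribes
$O(kl^{2/3}\log^4l)$ bonds. Finally, require that no open path outside $K'$
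surrounds it, or starts at its boundary and has diameter at least
$\log^2l$. Given the bonds inside $K'$, this requirement and the $E_I$ are
decreasing. By the Harris--FKG inequality it costs at most $e^{k\,o(l)}$.

Now $\Gamma_0$ lies between the circuit just built and $\partial K'$. So it
has $\MLR$ at most $h$ and encloses area at least $(kl-C)^2$. Thus
$u(kl-C)\le k(u(l)+o(l))$, uniformly in $k$. As $u$ is nondecreasing,
$u(l)/l$ converges, and $I(h)$ exists by Corollary \ref{C:norm}. Theorem
\ref{T:lower} allows $h$ to grow arbitrarily slowly, so a diagonal argument
gives $h^2I(h)\to2\pi^3/\cW_1$. Since $I$ is nonincreasing, it is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ends}(ii)]
This follows the skeleton method of \cite{ACC}; constants may depend on
$x$. Mark a site of $\Gamma_0$ each time it has moved a distance $\eta l$
from the previous mark. By the BK inequality we may assume that there are at
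most $C/\eta$ marks. The polygon through them is within Hausdorff distance
$C\eta l$ of $\Gamma_0$, so its $\MLR$ is at least $(x-C\eta)l$. It has the
same winding numbers as $\Gamma_0$ outside a set of area $C\eta l^2$.

Move the polygon into general position and remove its crossings one at a
time, always choosing the reconnection that leaves a single closed curve.
The result is a Jordan polygon. Up to arbitrarily small errors it has the
same trace and $\tau$-length, and its interior is the set where the winding
number was odd. By scaling, the $\tau$-length of the marked polygon is at
least $(1-C\eta)V(x)l$. There are $l^{O(1)}$ marked polygons, so the BK
inequality and Corollary \ref{C:norm} give the upper bound on the
probability.

Conversely, take a Jordan polygon $\gamma$ around the origin with
$|\Int\gamma|>1$, $\MLR(\gamma)>x$ and $\cW(\gamma)$ close to $V(x)$. By
the definition of $\tau$ and the Harris--FKG inequality, with probability
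at least $e^{-(\cW(\gamma)+o(1))l}$ an open circuit runs around the
$\eta l$-neighborhood of $l\gamma$. By the BK inequality, the conditional
probability that an open path of diameter $\eta l$ occurs disjointly from
it, within distance $Cl$ of the origin or surrounding the origin, tends to
zero. If there is no such path, $\Gamma_0$ runs around the
$2\eta l$-neighborhood of $l\gamma$. For small $\eta$ and large $l$ it then
has $|\Int\Gamma_0|\ge l^2$ and $\MLR(\Gamma_0)\ge h$.
\end{proof}

\end{document}
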